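\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand*{\cU}{{\cal U}}
\newcommand*{\cR}{{\cal R}}
\newcommand*{\cS}{{\cal S}}
\newcommand*{\cK}{{\cal K}}
\newcommand*{\cF}{{\cal F}}
\newcommand*{\ve}{\varepsilon}
\begin{document}

\title{
On the cosmic no hair theorem for Dvali-Gabadadze-Porrati branes
with a dynamical bulk
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-accelerating Dvali-Gabadadze-Porrati branes are known to isotropize
if the bulk Weyl tensor obeys an energy condition on the brane at all times.
We remove this assumption for diagonal models with comoving fluids
($-1<w\leq 1/3$) by treating the full five-dimensional initial value problem.
It is shown that every initially expanding Bianchi I brane on this branch
exists forever and approaches de Sitter space, however large the shear and
the bulk gravitational waves are, provided that the waves die off at infinity.
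The other diagonal Bianchi models, including type IX, and the
Kantowski-Sachs model do the same if their initial spatial curvature is small
enough. For generic bulk data with an expansion in the inverse radius, the
shear decays as $te^{-t/r_0}$, more slowly than general relativity allows,
and the energy condition is violated.
\end{abstract}

\maketitle

A positive cosmological constant accelerates the universe, and it also erases
anisotropy. If it is to be replaced by a modification of gravity, one would
like to know whether the second property survives.
We ask this question in the braneworld model of
Dvali, Gabadadze and Porrati (DGP)~\cite{DGP}.

The model has five-dimensional Einstein gravity with coupling $\kappa_5^2$ in
the bulk and an induced Einstein term with coupling $\kappa^2$ on the brane.
With $Z_2$ symmetry the field equations are
\begin{eqnarray}
R^{(5)}_{AB}=0,\qquad
G_{\mu\nu}-\kappa^2T_{\mu\nu}
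=\frac{1}{r_0}\left(\cK_{\mu\nu}-\cK g_{\mu\nu}\right),\qquad
r_0:=\frac{\kappa_5^2}{2\kappa^2},
\label{field}
\end{eqnarray}
where $\cK_{\mu\nu}$ is the extrinsic curvature of the brane for the normal
pointing into the bulk. On the `$+$' branch a flat Friedmann brane approaches
de Sitter space with Hubble rate $1/r_0$~\cite{Deffayet}.

In general relativity with $\Lambda=3/r_0^2$, Wald's theorem~\cite{Wald} says
that expanding Bianchi models other than type IX isotropize if the matter obeys
the dominant and strong energy conditions. The expansion rate $K$ and the
shear satisfy
\begin{eqnarray}
K\to\frac{3}{r_0},\qquad
\sigma_{\mu\nu}\sigma^{\mu\nu}=O(e^{-2t/r_0}).
\label{wald}
\end{eqnarray}
Kobayashi~\cite{Kobayashi} obtained Eq.~(\ref{wald}) on the `$+$' branch of the
DGP model from the effective equations on the brane~\cite{SMS,MMT}.
These contain the projected bulk Weyl tensor $E_{\mu\nu}$, and he assumed that
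its energy density $\cU:=-E_{\mu\nu}n^\mu n^\nu/\kappa^2$, with $n^\mu$ the
unit normal to the homogeneous slices, satisfies
\begin{eqnarray}
\cU\leq 0\quad\mbox{at all times.}
\label{ec}
\end{eqnarray}
Whether a physical bulk produces such a Weyl term was left open.
Later studies of Bianchi I branes in this model set
$\cU=0$ and did not solve for the bulk either~\cite{AS}.
In this paper we prove a no hair theorem for the full system~(\ref{field}),
with hypotheses on the initial data only.\footnote{For
Randall-Sundrum branes, a conditional no hair theorem is given in
Ref.~\cite{SVF}, and special anisotropic branes with a known bulk in
Refs.~\cite{CMMS,FLSZ,NPK}. In the DGP model, brane and bulk have been evolved
together from null initial data in linear perturbation
theory~\cite{CKSS,SH}.}

From now on we set $r_0=1$ and absorb $\kappa^2$ into $T_{\mu\nu}$ and $\cU$.
We take the bulk metric
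\begin{eqnarray}
ds^2=-\Omega^2du\,dv+\ve^{-1}V^{2/3}\sum_{i=1}^3e^{2\phi_i}(\theta^i)^2,
\qquad \sum_i\phi_i=0,\qquad 0\leq u\leq v,
\label{metric}
\end{eqnarray}
where $\Omega$, $V$ and $\phi=(\phi_1,\phi_2,\phi_3)$ depend on $u=t-y$ and
$v=t+y$. The brane is at $y=0$ and $t$ is its proper time, so $\Omega=1$ there.
The $\theta^i$ are the standard one-forms of a diagonal homogeneous model.
For types I, II, VI$_0$, VII$_0$, VIII and IX, $\phi$ is any tracefree triple.
For types III, V, VI$_h$ and Kantowski-Sachs it is restricted, as usual, to the
line on which the momentum constraint holds identically
($\phi_2=\phi_3$ in the last case). The scalar and tracefree parts of the
Ricci tensor of the three-spaces are
\begin{eqnarray}
\cR=\ve V^{-2/3}\hat\cR(\phi),\qquad \cS=\ve V^{-2/3}\hat\cS(\phi),
\end{eqnarray}
with smooth $\hat\cR$ and $\hat\cS$, and $\cS$ obeys the same linear
restriction as $\phi$. We normalize $V(0,0)=1$, so that the constant $\ve$
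measures the initial spatial curvature. Putting $\ve=0$ in the field equations
gives type I. The matter is a finite sum of non-interacting comoving perfect
fluids with $\rho_I\geq0$ and constant $-1<w_I\leq1/3$. Thus
$\rho_I\propto V^{-1-w_I}$ and $0\leq\rho-3p\leq4\rho$.

We define
\begin{eqnarray}
a:=\partial_v\ln V,\qquad b:=\partial_u\ln V,\qquad
Z:=\frac{\Omega^2}{4a},\qquad
\psi:=\phi+\frac{2}{a}\partial_v\phi,\qquad \xi:=\psi-\phi .
\end{eqnarray}
The variable $\psi$, of which $\phi$ is an average along outgoing rays,
is modeled on the one used by Christodoulou for a spherical scalar
field~\cite{Chr}. On the brane, with a dot for $d/dt$, we put
\begin{eqnarray}
K:=\dot V/V,\qquad \sigma:=\dot\phi,\qquad
\zeta:=\partial_y\ln V,\qquad \beta:=\partial_y\phi,\qquad
q:=\zeta-\frac32 .
\end{eqnarray}
Here $\zeta$ and $\beta$ are the quantities so named in
Ref.~\cite{Kobayashi}, and the `$+$' branch is $q>0$.
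The Gauss equation gives
\begin{eqnarray}
\cU=\frac12|\beta|^2-Y,\qquad Y:=\frac13\zeta^2-\zeta-\rho .
\label{U}
\end{eqnarray}

The initial data consist of two parts. On the brane at $t=0$ we choose any
$\sigma$, any $\rho_I\geq0$ and any $\zeta>3/2$, and we take the positive root
$K$ of the constraint~(\ref{con}) below. In particular $\cU$ may start with
either sign and any size. On the outgoing null hypersurface $u=0$ we prescribe
a smooth profile $\phi=\phi_0(V)$, $1\leq V<\infty$, which describes the
incoming gravitational waves. We require only that
$\psi_0:=\phi_0+2V\,d\phi_0/dV$ satisfy
\begin{eqnarray}
\lim_{V\to\infty}\psi_0=0,\qquad
\int_1^\infty|\psi_0|^2\frac{dV}{V}<\infty .
\label{data}
\end{eqnarray}
This says that the shape of the three-spaces settles down far from the brane,
the limiting shape having been absorbed into the $\theta^i$.
Any power law decay of $\psi_0$ is enough.
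We shall prove the following three statements.

(A) {\em In type I, any such data give a unique smooth solution of the
form~(\ref{metric}) on the whole region $0\leq u\leq v<\infty$.
The brane stays on the `$+$' branch, and as $t\to\infty$}
\begin{eqnarray}
K\to3,\qquad \zeta\to3,\qquad \sigma,\ \beta,\ \rho,\ \cR\to0,\qquad
\sup_{0\leq u\leq t}|\phi(u,t)|\to0 .
\label{nohair}
\end{eqnarray}

(B) {\em For each of the other types and any such data there is $\ve_0>0$
such that the same holds for $\ve<\ve_0$.}

(C) {\em Suppose in (A) or (B) that $V^{1/3}\psi_0$ has a limit $\psi_1$,
as it does when $\phi_0$ has an expansion in the inverse radius $V^{-1/3}$.
Then on the brane $V^{1/3}e^{-t}$ has a positive limit, and}
\begin{eqnarray}
\sigma=-\frac32\left[\psi_*+o(1)\right]\frac{t}{V^{1/3}},\qquad
\psi_*=\psi_1-c\,\ve\,\hat\cS(0),
\label{rate}
\end{eqnarray}
{\em with a constant $c>0$ that depends on the solution. If $\psi_*\neq0$,
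then $\cU/|\sigma|^2\to1$.}

We begin with the equations of motion. With
$\alpha_i=\phi_i+\frac13\ln V$, the spatial components of the bulk equations
and the $vv$ component are
\begin{eqnarray*}
&&\partial_u(V\partial_v\alpha_i)+\partial_v(V\partial_u\alpha_i)
=-\frac12\Omega^2V\left(\cS_i+\frac13\cR\right),\\
&&\partial_va+\frac13a^2+|\partial_v\phi|^2=a\,\partial_v\ln\Omega^2 .
\end{eqnarray*}
In first order form they read
\begin{eqnarray}
&&\partial_vV=aV,\qquad \partial_v(bV)=-aVZ\cR,\qquad
\partial_v\phi=\frac a2\xi,\qquad
\partial_v\ln Z=a\left(\frac13+\frac14|\xi|^2\right),
\label{veq}\\
&&\partial_u\ln(aV)=-Z\cR,\qquad
\partial_u\psi=\left(\frac b2+Z\cR\right)\xi-2Z\cS .
\label{ueq}
\end{eqnarray}
Their boundary values on the brane satisfy
\begin{eqnarray}
a=\frac{K+\zeta}{2},\qquad b=\frac{K-\zeta}{2},\qquad Z=\frac1{4a},\qquad
\beta=a\xi-\sigma .
\label{bv}
\end{eqnarray}
Let $A:=\cK^t{}_t$. The trace of the junction condition gives the Ricci scalar
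of the brane as $\rho-3p+3(A+\zeta)$, while the $yy$ equation of the bulk gives
it as $2A\zeta+\frac23\zeta^2-|\beta|^2$. Hence
\begin{eqnarray}
A=B+1-\frac\zeta3,\qquad B:=\frac{3+|\beta|^2+\rho-3p}{2q}.
\label{A}
\end{eqnarray}
The components of the junction condition and the $ty$ equation then become
\begin{eqnarray}
&&\frac13K^2=\zeta+\rho+\frac12|\sigma|^2-\frac12\cR,
\label{con}\\
&&\dot\sigma+K\sigma=\beta-\cS,
\label{sig}\\
&&\dot K+K^2=2\zeta+\frac32(1+B+\rho-p)-\cR,
\label{K}\\
&&\dot q=K\left(B-\frac23q\right)-\sigma\cdot\beta .
\label{q}
\end{eqnarray}
Since $\dot\cR=-\frac23K\cR-2\cS\cdot\sigma$,
Eqs.~(\ref{sig})--(\ref{q}) make the difference of the two sides of
Eq.~(\ref{con}) proportional to $V^{-2}$. The constraint is therefore
preserved.

This system has a unique local solution. Given $(V,b,\phi,Z)$ on an ingoing
segment $v={\rm const}$ and the brane variables at its end,
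Eqs.~(\ref{ueq}) are linear ordinary differential equations in $u$.
We solve the first from the brane and the second from $u=0$, where
$\psi=\psi_0(V)$. This gives $a>0$ and $\psi$ as locally Lipschitz functionals
in the supremum norm. Equations~(\ref{veq}), integrated from the brane, and
the brane equations are then Volterra integral equations in $v$, to which
Picard iteration applies. The solution depends continuously on $\ve$ on compact
intervals of $v$. It extends to larger $v$ as long as $v$, $V^{\pm1}$,
$Z^{\pm1}$, $b$, $\phi$ and the brane values of $K$, $\sigma$, $q^{\pm1}$, $1/a$
stay bounded. Each unknown solves an ordinary differential equation in one
variable with the other as a parameter, so smoothness follows by induction.
Comparing the equations for $aV$ and $bV$ shows that $bV=\partial_uV$.

We must check that this is a solution of all of Eqs.~(\ref{field}).
With $\Omega^2=4aZ$, the only bulk Ricci components not yet known to vanish are
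$R^{(5)}_{uv}$ and $R^{(5)}_{uu}$. The $v$ component of the contracted Bianchi
identity reduces to $aR^{(5)}=0$, so $R^{(5)}_{uv}=0$. The $u$ component then
gives $\partial_v(VR^{(5)}_{uu})=0$. On the brane let
$\Delta:=\partial_y\ln\Omega-A$, with $A$ defined by Eq.~(\ref{A}).
The Gauss and Codazzi equations give $G^{(5)}_{yy}=\zeta\Delta$ and
$G^{(5)}_{ty}=K\Delta$. These equal $R^{(5)}_{uu}$ and $-R^{(5)}_{uu}$
respectively, and $K+\zeta>0$. Thus $\Delta=0$, which completes the junction
condition, and $R^{(5)}_{uu}=0$ everywhere.

We next derive inequalities that hold whenever $\cR\leq0$, whatever the bulk
does. The constraint gives $K^2\geq3\zeta>9/2$, so $K>2$ and $V\geq e^{2t}$ on
the brane. It also gives $|\sigma|^2/2\leq K^2/3-\zeta$. Completing the square
in $\beta$ in Eq.~(\ref{q}), we find
\begin{eqnarray}
\dot q\geq\frac{3K}{2q}-\frac23Kq-\frac{q|\sigma|^2}{2K}
\geq\frac{3K}{2q}-Kq+\frac{q\zeta}{K}.
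\label{qlow}
\end{eqnarray}
Hence $q^2\geq\min\{q(0)^2,3/2\}$, and the brane cannot reach the singularity
at which the two branches meet. Equation~(\ref{qlow}) and $\zeta\leq K^2/3$
imply $\dot\zeta+K\zeta\geq K+\zeta^2/K$. Adding $\dot K+K^2\geq2\zeta$, we
obtain
\begin{eqnarray}
\dot a+Ka\geq\frac{2a^2}{K}.
\label{alow}
\end{eqnarray}

Let us now prove (A). We write $[0,T_*)$ for the maximal interval of existence
in $v$, a bar for brane values where confusion is possible, and
$\|\phi\|(v):=\sup_u|\phi(u,v)|$. The letter $C$ denotes constants that do not
depend on time. In type I, $\partial_u\partial_vV=0$, so
\begin{eqnarray}
V=f(v)+h(u),\qquad f(0)=1,\quad h(0)=0,\qquad
\dot f=\bar a\bar V>1,\qquad \dot h=\bar b\bar V .
\end{eqnarray}
We have $|\dot h|<\dot f$ and $1\leq V\leq2f$.
The equations for $\phi$ and $\psi$ integrate to
\begin{eqnarray}
\sqrt V\phi&=&\sqrt V\phi\,\Big|_{v_0}+\int_{v_0}^v\psi\,d\sqrt V
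\qquad(u\mbox{ fixed},\ u\leq v_0\leq v),
\label{avphi}\\
\frac{\psi}{\sqrt V}&=&\frac{\psi_0(f)}{\sqrt f}+\int_0^u\phi\,dV^{-1/2}
\qquad(v\mbox{ fixed}).
\label{avpsi}
\end{eqnarray}
Equation~(\ref{avphi}) is valid for every $\ve$, and shows that $\phi$ is a
weighted average of its value at $v_0$ and of $\psi$. Take $v_0=\max(u,v_1)$
with $v_1$ large. If $V\to\infty$ uniformly in $u$ as $v\to\infty$, we get
\begin{eqnarray}
\limsup\|\phi\|\leq\max\left\{\limsup|\bar\phi|,\ \limsup\|\psi\|\right\}.
\label{limsup}
\end{eqnarray}
In terms of $\Pi:=\bar V\sigma$, Eq.~(\ref{sig}) is
\begin{eqnarray}
\dot\Pi+\Pi=\dot f\,\bar\xi .
\label{Pi}
\end{eqnarray}

First we show that $f\to\infty$ as $v\to T_*$. Suppose that $f$ is bounded.
Then $T_*$ and $V$ are bounded as well. Let $M(v)$ be the supremum of
$|\phi|+|\Pi|$ up to advanced time $v$. Equation~(\ref{avpsi}) gives
$\|\psi\|\leq C(1+M)$, and Eqs.~(\ref{veq}) and (\ref{Pi}) then give
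$M\leq C+C\int(1+M)\,df$. By Gronwall's inequality $\phi$, $\psi$ and $\sigma$
are bounded. It follows that $K^2\leq Cq$ and $|\beta|\leq Cq$, so
$\dot q\leq CKq$ and $q\leq C\bar V^C$. Thus $q$, $K$, $b$ and $\ln Z$ are
bounded, and the solution extends beyond $T_*$. This is a contradiction.

The rest of the argument depends on the sign of $\dot h$.
The $uu$ and $vv$ equations can be written as
\begin{eqnarray}
\partial_u\frac{V^{1/3}b}{\Omega^2}=-\frac{V^{1/3}}{\Omega^2}|\partial_u\phi|^2,
\qquad
\partial_v\frac{V^{1/3}a}{\Omega^2}=-\frac{V^{1/3}}{\Omega^2}|\partial_v\phi|^2 .
\label{focus}
\end{eqnarray}
By the first of them there is $u_1\in[0,T_*]$ such that $\dot h>0$ for $u<u_1$
and $\dot h\leq0$ for $u_1\leq u<T_*$.

We claim that $h$ and $\bar\phi$ are bounded on $[0,u_1)$. This needs proof
only if $u_1=T_*$. In that case the mass function $m:=V^{4/3}ab/\Omega^2$ is
positive, and Eqs.~(\ref{focus}) give
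$\dot m\leq-aV^{4/3}|\partial_u\phi|^2$ on the brane. Hence $m$ is bounded and
$\int V^{4/3}|\partial_u\phi|^2dt<\infty$. Since $a>1$ and $V\geq e^{2t}$, both
$\dot h=mV^{-1/3}/a$ and $|\partial_u\phi|$ are integrable along the brane.
Equation~(\ref{sig}) reads $\dot\sigma+(K-1)\sigma=-2\partial_u\phi$, so $\sigma$
is bounded and integrable. This proves the claim.

In the region $u<u_1$, Eq.~(\ref{avpsi}) now gives
$|\psi-\psi_0|\leq(C/f)(|\psi_0|+\sup_{u<u_1}|\phi|)$.
Once $C/f<1/2$, inserting this in Eq.~(\ref{avphi}) shows that $\phi$ is
bounded in this region. Therefore
\begin{eqnarray}
\psi=\psi_0(f)+O(1/f)\qquad\mbox{uniformly for }u<u_1 .
\label{strip}
\end{eqnarray}
If $u_1=T_*$, then $\zeta<K$ and the constraint bounds $K$.
Since $f\to\infty$, this forces $T_*=\infty$. Moreover $\bar\phi$ converges,
and its limit is zero because $\bar\psi\to0$ and
$a\xi=2\sigma-2\partial_u\phi$ is integrable. With Eq.~(\ref{limsup}) we
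conclude that
\begin{eqnarray}
T_*=\infty,\qquad K\leq C,\qquad \|\phi\|+\|\psi\|\to0 .
\label{goal}
\end{eqnarray}

The main case is $u_1<T_*$, and we shall reach Eq.~(\ref{goal}) here too.
By Eqs.~(\ref{strip}) and (\ref{avphi}), $\phi$ and $\psi$ tend to zero for
$u\leq u_1$, and the data induced on $u=u_1$ again satisfy Eq.~(\ref{data}).
Shifting the origin and rescaling $V$, we may thus assume $\dot h\leq0$
throughout. Then $3\leq K\leq a\leq\zeta\leq K^2/3$ on the brane.
Put $x:=K/\sqrt a\geq\sqrt3$. Equation~(\ref{alow}) gives
\begin{eqnarray*}
\frac{d}{dt}\left(\sqrt a\,V\right)\geq\left(\frac x2+\frac1x\right)aV
\geq\frac{5}{2\sqrt3}\,\dot f .
\end{eqnarray*}
Initially $\sqrt a\,V\geq\sqrt3f$. Integrating and squaring, we have
\begin{eqnarray}
\dot f\,\bar V\geq\frac2kf^2,\qquad k:=\frac{24}{25}.
\label{key}
\end{eqnarray}
The fact that $k<1$ is what makes the following energy estimate work for data
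of any size.

In the bulk, Eqs.~(\ref{veq}) and (\ref{ueq}) imply
\begin{eqnarray*}
\partial_u\left(\dot f|\psi|^2\right)-\partial_v\left(\dot h|\phi|^2\right)
=\frac{\dot f\dot h}{V}|\xi|^2\leq0 .
\end{eqnarray*}
Integrating over $0\leq u\leq v\leq t$ and dropping the term on $v=t$, which has
a favorable sign, we obtain
\begin{eqnarray}
\int_0^t\cF\,dt\leq\int_0^t\dot f|\psi_0|^2dt,\qquad
\cF:=\dot f|\bar\psi|^2+\dot h|\bar\phi|^2 .
\label{flux}
\end{eqnarray}
On the brane, Eq.~(\ref{Pi}) and $\dot V=\dot f+\dot h$ give
\begin{eqnarray}
\cF=\frac{d}{dt}\left(V|\phi|^2+2\phi\cdot\Pi\right)
-\frac{2|\Pi|^2}{V}+\dot f|\xi|^2 .
\label{F}
\end{eqnarray}
The negative term is controlled by a weighted inequality of Hardy type.
Fix $T<T_*$ and define, on the brane,
\begin{eqnarray}
\omega(t):=\int_t^T\frac{dt'}{V}+\frac{k}{2f(T)},\qquad
W:=(1+\omega V)|\phi|^2+2\omega\,\phi\cdot\Pi+\frac{k\omega}{f}|\Pi|^2 .
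\end{eqnarray}
Equation~(\ref{key}) shows that $2\omega f\leq k$.
Using Eqs.~(\ref{Pi}) and (\ref{F}), we compute
\begin{eqnarray}
\dot W&=&\omega\cF-|\phi|^2
-\omega\dot f\left[(1-k)|\xi|^2+k\left|\xi-\frac\Pi f\right|^2\right]
-\left(\frac{k-2\omega f}{V}+2k\omega\right)\frac{|\Pi|^2}{f}
\nonumber\\
&\leq&\omega\cF-|\phi|^2-(1-k)\,\omega\dot f|\xi|^2 .
\label{W}
\end{eqnarray}
Since $\omega$ is positive and decreasing, Eq.~(\ref{flux}) and an integration
by parts give
\begin{eqnarray*}
\int_0^T\omega\cF\,dt\leq\int_0^T\omega\dot f|\psi_0|^2dt
\leq\frac k2\int_1^\infty|\psi_0|^2\frac{df}{f}<\infty .
\end{eqnarray*}
Also $W(0)\leq C$ independently of $T$, and
$W(T)\geq\frac12|\phi|^2+\frac12|\phi+k\Pi/f|^2$. As $T$ is arbitrary,
integration of Eq.~(\ref{W}) yields
\begin{eqnarray}
|\bar\phi|+\frac{|\Pi|}{f}\leq C,\qquad
\int_0^{T_*}\left(|\bar\phi|^2+\omega_*\dot f|\bar\xi|^2\right)dt<\infty,
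\qquad \omega_*(t):=\int_t^{T_*}\frac{dt'}{\bar V}.
\label{energy}
\end{eqnarray}

We can now exclude a blow-up of the expansion rate. Because $\dot h\leq0$,
Eq.~(\ref{avpsi}) is also an average with positive weights, and $\psi_0$ carries
the weight $\sqrt{V/f}$. A maximum of $\max(|\phi|,|\psi|)$ larger than both
$\sup|\bar\phi|$ and $\sup|\psi_0|$ would contradict Eq.~(\ref{avphi}) or
Eq.~(\ref{avpsi}). So $\phi$ and $\psi$ are bounded in the bulk.
On the brane, Eqs.~(\ref{energy}) and (\ref{key}) give
$|\sigma|\leq Cf/V\leq C\sqrt a$. By the constraint, $K^2$, $a$ and $q$ are then
within constant factors of one another. With $N:=\ln\bar V$ and
$|\beta|\leq a|\xi|+|\sigma|$, Eq.~(\ref{q}) gives
\begin{eqnarray}
\frac{dq}{dN}\leq-\frac23q+C\left(\sqrt q+q|\xi|+q|\xi|^2\right)
\leq C-\left(\frac13-C|\xi|^2\right)q .
\label{qN}
\end{eqnarray}
In particular $dq/dN\leq Cq$. Hence $N\to\infty$, for otherwise $q$, $T_*$ and
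$f$ would all be bounded. Furthermore, $K$ grows by at most a constant factor
while $N$ increases by one. Thus $\omega_*\geq1/(CKV)$ and
$\omega_*\dot f\geq K/C$. Equation~(\ref{energy}) now says that
$\int|\bar\xi|^2dN<\infty$, and Eq.~(\ref{qN}) shows that $q$ is bounded.

It follows that $K$ and $\sigma$ are bounded and $T_*=\infty$.
Since $\bar\phi$ is square integrable and has a bounded derivative,
$\bar\phi\to0$. From $\dot f\leq C\,d\bar V/dt$ we get
$V(u,v)\geq\bar V(v)\geq c_0^2f(v)$ for some $0<c_0<1$, so Eq.~(\ref{avpsi})
gives $\|\psi\|\leq|\psi_0|+(1-c_0)\|\phi\|$. Together with Eq.~(\ref{limsup}),
this proves Eq.~(\ref{goal}).

To finish the proof of (A), we rewrite Eqs.~(\ref{sig}) and (\ref{q}) as
\begin{eqnarray}
&&\ddot\phi+(K+1)\dot\phi+a\phi=a\psi-\cS,
\label{osc}\\
&&\frac{d}{dt}q^2=-\frac43K\left(q^2-\frac94\right)
+K\left(|\beta|^2+\rho-3p\right)-2q\,\sigma\cdot\beta .
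\label{q2}
\end{eqnarray}
Given Eq.~(\ref{goal}), the first shows that $\sigma\to0$ and hence $\beta\to0$.
The second shows that $\zeta\to3$, and the constraint gives $K\to3$.
Note that $A\to1$ as well, so that $G^\mu{}_\nu\to-3\delta^\mu_\nu$.

We turn to (B). Continuous dependence on $\ve$ covers any finite range of $v$,
and the task is to control late times. Define
\begin{eqnarray}
&&X(v):=\|\phi\|+\|\psi\|+|\sigma|+|K-3|+|\zeta-3|,\nonumber\\
&&I(v):=\int_0^vZ\left(|\cR|+|\cS|\right)du,\qquad
D(v):=\frac{1}{\bar V(v)}\int_0^v\left(|\bar b|+2\bar aI\right)\bar V\,dt .
\end{eqnarray}
As long as $I\leq1/2$, Eq.~(\ref{ueq}) gives $aV\leq2\bar a\bar V$ on each
ingoing segment. Integrating the equation for $bV$ over the triangle then gives
$\int_0^v|\partial_uV|\,du\leq D\bar V(v)$. For $D\leq1/2$ we therefore have
\begin{eqnarray}
\left|\frac{V(u,v)}{\bar V(v)}-1\right|\leq D,\qquad
\int_0^v|b|\,du\leq2D,\qquad
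\|\psi-\psi_0\|\leq(D+I)\|\xi\|+2I ,
\label{D}
\end{eqnarray}
where $\psi_0$ is evaluated at $V(0,v)$.

Let $\delta$ be a small number, to be fixed below. For $\ve=0$ we know that $X$,
$D$ and $\rho$ tend to zero. We can therefore choose $t_1$ such that, for all
small $\ve$, the solution exists up to $v=t_1$ with $K>2$ and $I<\delta^2$,
satisfies $X+D+\rho<\delta^2$ at $t_1$, and has $|\psi_0|<\delta^2$ for
$V\geq V(0,t_1)$. Suppose that $X\leq\delta$ on $[t_1,T]$.
The equation for $Z$ gives $Z\leq C_1[V(u,v)/\bar V(u)]^{5/12}$, where $C_1$
denotes constants that may depend on the data and on $t_1$ but not on $\ve$
or $T$. Since $\bar V(u)\geq e^{2u}$,
\begin{eqnarray}
I(v)\leq C_1\ve\left[\inf_uV(u,v)\right]^{-1/4}\leq C_1\ve .
\label{I}
\end{eqnarray}
Take $\ve$ so small that $I$, $|\cR|$ and $|\cS|$ are below $\delta^2$ on
$[t_1,T]$. Then $|\bar b|+2\bar aI\leq\delta$, so $D\leq\delta$, and
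Eq.~(\ref{D}) gives $\|\psi\|=O(\delta^2)$. Equation~(\ref{osc}) takes the form
\begin{eqnarray}
\ddot\phi+4\dot\phi+3\phi=J,\qquad
J:=a\psi-\cS-(K-3)\sigma-(a-3)\phi,
\label{J}
\end{eqnarray}
with $J=O(\delta^2)$. The Green function is $\frac12(e^{-t}-e^{-3t})$, so
$\bar\phi$ and $\sigma$ are $O(\delta^2)$. So is $\|\phi\|$, by
Eq.~(\ref{avphi}), and so are $\zeta-3$ and $K-3$, by Eqs.~(\ref{q2}) and
(\ref{con}). Thus $X\leq C_2\delta^2$ with a numerical constant $C_2$.
If $C_2\delta<1/2$, the assumption $X\leq\delta$ is improved and can never fail.
All quantities in the continuation criterion are bounded on finite intervals,
so the solution is global.

Now $V\to\infty$ uniformly in $u$ by Eq.~(\ref{D}), so $I$, $\psi_0$, $\rho$,
$\cR$ and $\cS$ tend to zero. Let $\ell:=\limsup X\leq\delta$. Then
$\limsup D\leq\ell$. Repeating the estimates above for the upper limits, with
the help of Eq.~(\ref{limsup}), gives $\ell\leq C_2\ell^2$ (after enlarging the
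numerical constant $C_2$ at the outset if necessary). Hence $\ell=0$, which
proves (B).

Finally we prove (C). Since $X$, $D$ and $I$ tend to zero, we have
$V=e^{(3+o(1))v}$ and $a\to3$ uniformly in $u$. The exponent $5/12$ used for
Eq.~(\ref{I}) can now be replaced by any number above $1/3$, so
$I=O(e^{-\gamma v})$ for every $\gamma<1$. The same bound holds for $\psi_0$ and
$\cS$. Equations~(\ref{D}) and (\ref{J}) give
\begin{eqnarray*}
\|\psi\|+|J|\leq Ce^{-\gamma v}+o(1)\left(\|\phi\|+|\sigma|\right).
\end{eqnarray*}
The Green function of Eq.~(\ref{J}) decays at the rate $1$, and the kernel of
Eq.~(\ref{avphi}) at a rate tending to $3/2$. Both rates exceed $\gamma$.
For large $v_1$, the supremum $M$ of $e^{\gamma v}(\|\phi\|+|\sigma|)$ over any
interval $[v_1,T]$ therefore obeys $M\leq C+M/2$. Thus $\|\phi\|$, $\|\psi\|$
and $\sigma$ are $O(e^{-\gamma v})$ for every $\gamma<1$.
By Eqs.~(\ref{q2}) and (\ref{con}), $\zeta-3$, $K-3$ and $D$ are then
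$O(e^{-\nu t})$ for some $\nu>0$. In particular $r:=\bar V^{1/3}$ is asymptotic
to a positive multiple of $e^t$.

Integrating Eq.~(\ref{ueq}) up to the brane, we have
\begin{eqnarray}
\bar\psi=\psi_0-2\int_0^tZ\cS\,du+O\big((D+I)\|\xi\|\big).
\end{eqnarray}
The last term is $o(1/r)$, as we see by taking $\gamma$ close to $1$.
Next, $\partial_v\ln(ZV^{-1/3})=a|\xi|^2/4$ is integrable uniformly in $u$, so
$ZV^{-1/3}$ increases to a limit $z(u)$ with $0<z\leq Ce^{-u}$.
Dominated convergence gives
\begin{eqnarray}
r\bar\psi\to\psi_*=\psi_1-c\,\ve\,\hat\cS(0),\qquad c:=2\int_0^\infty z\,du>0 .
\end{eqnarray}
Hence $J=[3\psi_*+o(1)]/r$. This source is in resonance with the $e^{-t}$ mode
of Eq.~(\ref{J}), and convolution with the Green function and its derivative
yields
\begin{eqnarray}
\bar\phi=\frac32\psi_*\frac tr+o\!\left(\frac tr\right),\qquad
\sigma=-\frac32\psi_*\frac tr+o\!\left(\frac tr\right),\qquad
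\beta=2\sigma+o\!\left(\frac tr\right).
\end{eqnarray}
For the Weyl term, Eq.~(\ref{q2}) and the conservation of matter give
\begin{eqnarray}
\dot Y+\frac43KY=\frac13K|\beta|^2-\frac23q\,\sigma\cdot\beta .
\label{Y}
\end{eqnarray}
If $\psi_*\neq0$, the right hand side is $[2+o(1)]|\sigma|^2$, and $|\sigma|^2$
is asymptotic to a multiple of $t^2e^{-2t}$. Therefore $Y/|\sigma|^2\to1$, and
Eq.~(\ref{U}) gives $\cU/|\sigma|^2\to1$. This completes the proof.

It remains to compare these results with general relativity and with
Ref.~\cite{Kobayashi}. The vector $\psi_*$ can vanish only if $\psi_1$ is a
positive multiple of $\ve\hat\cS(0)$, which in type I means $\psi_1=0$.
For all other data covered by (C) we have, restoring units,
\begin{eqnarray}
\kappa^2\cU\simeq\sigma_{\mu\nu}\sigma^{\mu\nu}
\simeq{\rm const}\times t^2e^{-2t/r_0}>0 .
\label{final}
\end{eqnarray}
This happens, for example, in types II, VI$_0$ and VIII with $\phi_0\equiv0$,
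where there are no incoming waves at all, since $\hat\cS$ never vanishes for
these types. Reference~\cite{Kobayashi} inferred from a comparison of upper
bounds that DGP branes can isotropize more slowly than in general relativity.
Equation~(\ref{final}) shows that they do. It also shows that these solutions
violate the condition~(\ref{ec}), and exceed the shear bound derived from it by
a factor of order $t^2$. The decay rate of the resonant mode is that of the
graviton with $m^2=2H^2$ found in the linear spectrum of this
branch~\cite{Koyama,GKS}.

The sign of $\cU$ is thus not what decides isotropization, and the brane
argument of Ref.~\cite{Kobayashi} can be sharpened to say what does.
Take any Bianchi type other than IX, diagonal or not, with any matter obeying
the dominant and strong energy conditions, and suppose that the brane expands
on the `$+$' branch for all $t\geq0$. Then $K\to3$ and
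$\sigma,\beta,\rho,\cR\to0$ if and only if $\limsup\cU\leq0$.
Indeed, Eqs.~(\ref{U}) and (\ref{con}) still hold, and they give the ``only if''
part at once. Conversely, if $\limsup\cU\leq0$ they give
$3-o(1)\leq\zeta\leq K^2/3$. The Raychaudhuri equation of
Ref.~\cite{Kobayashi} then implies, whenever $K\geq3$,
\begin{eqnarray*}
\dot K\leq-\frac{K^2}{3}+\frac{\zeta^2+3\cU}{2\zeta-3}
\leq-\frac{K^2}{3}\,\frac{K^2-9}{2K^2-9}+o(1).
\end{eqnarray*}
Hence $K\to3$. Equation~(\ref{con}) gives $\zeta\to3$ and
$\sigma,\rho,\cR\to0$, and Eq.~(\ref{U}) gives $\beta\to0$.
Statements (A) and (B) show that the bulk dynamics enforces this condition.

The bound $w\leq1/3$ in (A) cannot be relaxed. For an isotropic brane with a
single fluid and $\zeta(0)=3$, Eq.~(\ref{Y}) gives
$q^2=\frac94-3\rho(0)\left(V^{-4/3}-V^{-1-w}\right)$.
If $w>1/3$ and $\rho(0)$ is large, this vanishes at a finite volume, and the
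brane runs into the singularity discussed in Refs.~\cite{SS,MMT}.

In summary, we have proved a cosmic no hair theorem for self-accelerating DGP
branes in which the Weyl term is determined by a smooth five-dimensional vacuum
solution. It holds for diagonal type I data of any size, and for the other
diagonal Bianchi types and the Kantowski-Sachs model when the initial spatial
curvature is small enough for the given shear and waves. For generic data with
an expansion in the inverse radius, the shear decays as $te^{-t/r_0}$ and $\cU$
is eventually positive. We do not know whether the restriction on the curvature
can be dropped for the types with $\cR\leq0$, and we have not solved the bulk
for non-diagonal metrics or tilted matter. Our results concern homogeneous
solutions only, and have no bearing on the ghost that appears among the
inhomogeneous perturbations of this branch~\cite{Koyama,GKS}.

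\end{document}
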